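# The structure of the fusible numbers: a proof of Xu's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Xu's 2012 conjecture, which describes the set of all fusible numbers by an explicit self-similar recursion. We deduce that the largest gap $g(n)$ between fusible numbers in $[n,\infty)$ satisfies $F_{\varepsilon_0}(n-2)\le g(n)^{-1}\le F_{\varepsilon_0}(n-1)$ for $n\ge5$. The upper bound solves a problem of Erickson, Nivasch and Xu. We also obtain an exact formula for order types, and show that fusibility is decidable in polynomial time, in answer to a question of Friedman.

## 1. Introduction

Put $x\sim y=(x+y+1)/2$. Erickson's set $\mathcal F$ of *fusible numbers* [E] is the least set that contains $0$ and contains $x\sim y$ whenever $x,y\in\mathcal F$ and $|x-y|<1$. It is well-ordered. Let $s(x)$ be the least fusible number greater than $x$, let $\operatorname{ord}(x)$ be the order type of $\mathcal F\cap[0,x)$, and let $g(n)$ be the largest gap of $\mathcal F\cap[n,\infty)$.

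### Previous results

Erickson proposed that $s(x)-x$ is computed by the recursion $M(x)=M(x-M(x-1))/2$, with $M(x)=-x$ for $x<0$. Xu [X] showed that this fails at $33/16$: the recursion describes only a proper subset of $\mathcal F$, now called the *tame* fusible numbers. His Main Conjecture is a corrected description of the whole set (see also [ENX, §7]).

Erickson, Nivasch and Xu [ENX] proved that $\mathcal F$ has order type $\varepsilon_0$. Using the tame numbers, they proved $g(n)^{-1}\ge F_{\varepsilon_0}(n-7)$ for $n\ge 8$, and deduced independence results for Peano arithmetic. They call an upper bound for $g(n)^{-1}$ "a main open problem" [ENX, §8]. They also gave a decision procedure for $\mathcal F$, with no bound on its running time. Friedman [F] asked for the computational complexity of $\mathcal F$.

Bufetov, Nivasch and Pakhomov [BNP] determined the order types of the $n$-ary analogues of $\mathcal F$. Nivasch and Shiboli [NS] generalized the recursion for $M$. To my knowledge, Xu's conjecture and both questions above have remained open.

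### New results

**Theorem A (Xu's conjecture).** *Let $x\in\mathcal F$, $m=s(x)-x$ and $n\ge1$. Then $y\mapsto s^n(x)\sim y$ is a bijection*
$$\mathcal F\cap[x+1-2^{1-n}m,\ x+1)\ \longrightarrow\ \mathcal F\cap[s(x)+1-2^{1-n}m,\ s(x)+1-2^{-n}m).$$

The intervals on the right partition $[1,\infty)$, so this determines $\mathcal F$ completely.

Put $\omega_0=1$ and $\omega_{n+1}=\omega^{\omega_n}$. The fast-growing functions $F_\alpha$ are defined in Section 6, and $F_{\varepsilon_0}(n)=F_{\omega_n}(n)$.

**Theorem B.** *For $x\in\mathcal F$ we have $\operatorname{ord}(x+1)=\omega^{1+\operatorname{ord}(x)}$. In particular, $\operatorname{ord}(n)=\omega_n$ for $n\ge1$.*

**Theorem C.** *For every integer $n\ge0$ we have $g(n)=s(n)-n$. For $n\ge5$,*
$$F_{\varepsilon_0}(n-2)\ \le\ \log_2 g(n)^{-1}\ <\ g(n)^{-1}\ \le\ F_{\varepsilon_0}(n-1).$$

**Theorem D.** *Whether a rational number, given in binary, is fusible can be decided in polynomial time.*

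The formula in Theorem B was known for the tame numbers. Xu anticipated both this formula and a connection with the Hardy hierarchy as consequences of his conjecture.

A short independent argument in Section 8 also settles the decision problem left open in [BNP].

## 2. Preliminaries

We use the following facts from [X, §2] and [ENX, §§1–2].

> $\mathcal F$ is a closed, well-ordered, unbounded set of dyadic rationals, and $\mathcal F\cap[0,1)=\{1-2^{-i}:i\ge0\}$. If $c\in\mathcal F$ and $m=s(c)-c$, then $m\le\frac12$ is a power of $2$, $c\in2m\mathbb Z$, and $s(s(c))-s(c)=m/2$.

For $k\ge0$ put
$$\mathbb D_k=2^{-k}\mathbb Z,\qquad X=\{0\}\cup(\mathcal F+1),\qquad X_k=X\cap\mathbb D_k .$$
The gaps of $X$ have the same properties as those of $\mathcal F$, except that the first gap has length $1$. A *limit of* a set is an accumulation point of it. An unqualified *limit* is a limit of $\mathcal F$. The least limit is $1$.

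**Lemma 1.** *Let $Y$ be $\mathcal F$ or $X$, and let $(c,c+m)$ be a gap of $Y$.*

(a) *The $n$th successor of $c$ in $Y$ is $c_n=c+(2-2^{1-n})m$. The least limit of $Y$ above $c$ is $c+2m$.*

(b) *If $(c,c+m]$ meets $\mathbb D_k$, then $m\ge2^{-k}$ and $c,c+m\in\mathbb D_k$.*

(c) *If $p\in\mathbb D_k$ and $Y$ meets $(p-2^{-k},p)$, then $p$ is a limit of $Y$.*

(d) *If $p\in\mathbb D_k$ is a limit of $Y$, then $p-2^{-k}\in Y$.*

*Proof.* Part (a) is immediate. For (b), if $m<2^{-k}$ then $\mathbb D_k\subseteq2m\mathbb Z$, which misses $(c,c+m]$. For (c), part (b) shows that $Y\cap(p-2^{-k},p)$ has no largest element. Since $Y$ is closed, its supremum is $p$. For (d), if $p-2^{-k}$ were inside a gap, then by (b) that gap would extend at least to $p$. ∎

**Lemma 2.**

(a) *If $0\ne c\in X$, then $c-2^{-i}\in\mathcal F$ for all $i\ge0$. Thus $c$ is a limit, and $X\subseteq\mathcal F$.*

(b) *If $p\in X$, $y\in\mathcal F$ and $y\le p\le y+2$, then $(p+y)/2\in\mathcal F$.*

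(c) *If $x,y\in\mathcal F$, $|x-y|<1$, and $x$ or $y$ is a limit, then $x\sim y$ is a limit.*

(d) *If $c\in X$, $c>1$ and $i\ge1$, then $c-2^{-i}$ is a limit.*

*Proof.* Part (a) follows from $c-2^{-i-1}=(c-1)\sim(c-2^{-i})$. In (b), the number is $y$, or $y+1$, or the valid fusion $(p-1)\sim y$. Part (c) follows by continuity.

For (d), write $c-1=u\sim v$ with $u,v\in\mathcal F$ and $u\le v<u+1$. The fusible numbers $(u+1-2^{-j})\sim v$ increase to $c-\frac12$. Now use (c) and the identity in the proof of (a). ∎

## 3. The canonical subset and its patterns

Let $(c,c+m)$ be a gap of $X$, and let $c_0=c,c_1,c_2,\dots\in X$ be as in Lemma 1(a). Put
$$w_n=(c+c_n)/2=c+m-2^{-n}m .$$
For $n\ge1$, the *$n$th cell* of the gap is $(w_{n-1},w_n]$. It has length $2^{-n}m$. The cells of all gaps partition $[0,\infty)\setminus X$. On the $n$th cell define
$$Tx=2x-c_n .$$
This maps the cell onto $(c-2^{1-n}m,\,c]$.

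Let $G$ be the set of $x$ such that $T^jx\in X$ for some $j\ge0$. Then $X\subseteq G$, and for $x$ in a cell we have $x\in G$ if and only if $Tx\in G$. Since $x=(c_n+Tx)/2$ and $0\le c_n-Tx<2m\le2$, Lemma 2(b) gives $G\subseteq\mathcal F$.

**To prove Theorem A it suffices to show that $\mathcal F=G$.** Indeed, this gives the required bijection on the interiors of the two intervals, and both left endpoints are fusible by Lemma 2.

For $x\in\mathbb D_k$, define the *pattern* at $x$ and its *left half* by
$$P(x,k)=\{t\in[0,1):x-2^{-k}t\in G\},\qquad L(x,k)=P(x-2^{-k-1},k+1).$$
Patterns consist of dyadic rationals. For $t\in[0,1)$,
$$\tfrac t2\in P(x,k)\iff t\in P(x,k+1),\qquad \tfrac{1+t}2\in P(x,k)\iff t\in L(x,k).\tag{1}$$

**Lemma 3.** *If $x\in\mathbb D_k$ lies in a cell, then $k\ge1$, both endpoints of the cell lie in $\mathbb D_k$, the affine map $T$ of this cell carries $\mathbb D_k$ onto $\mathbb D_{k-1}$, and $P(x,k)=P(Tx,k-1)$.*

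*Proof.* Suppose $x$ is in the $n$th cell of $(c,c+m)$. By Lemma 1(b), $2^{-k}\le c+m-x<2^{1-n}m$. Hence $2^{-k}\le2^{-n}m$. So $w_{n-1},w_n\in\mathbb D_k$, $c_n\in\mathbb D_{k-1}$, and the cell contains $(x-2^{-k},x]$. ∎

A *state* is a pair $(p,k)$ with $p\in X_k$. Iterating Lemma 3 gives:
$$\text{every nonempty }P(x,k)\text{ equals }P(p,\kappa)\text{ for a state with }p\le x,\ \kappa\le k.\tag{2}$$
We have $P(0,k)=\{0\}$. For a state with $p>0$, define a new state
$$\partial(p,k)=\begin{cases}(p-2^{-k-1},\,k+1)&\text{if $p$ is a limit of $X$},\\ (c,\,k)&\text{if $p$ is the successor of $c$ in $X$}.\end{cases}$$
Then
$$L(p,k)=P(\partial(p,k)).\tag{3}$$
In the successor case this holds because $p-2^{-k-1}$ is the right endpoint of a cell, and $T$ sends it to $c$.

**Lemma 4.** *For every state $(p,k)$:*

(i) $P(p,k)\subseteq P(p,k+1)$;

(ii) $P(q,k)\subseteq P(p,k)$ *for all $q\in X_k$ with $q\le p$;*

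(iii) $L(p,k)\subseteq P(p,k)$.

*Proof.* Write $A\subseteq_NB$ for $A\cap\mathbb D_N\subseteq B$. We prove all three statements for $\subseteq_N$, for all states, by induction on $N$. The case $N=0$ holds because $0\in P(p,k)$. The case $p=0$ is trivial. By (1), an inclusion $\subseteq_{N+1}$ between two patterns amounts to inclusions $\subseteq_N$ between their right halves and between their left halves. When $p$ is a successor in $X$, let $c$ be its predecessor.

(i) The right halves are covered by (i). For the left halves, in the successor case we have $P(c,k)\subseteq_NP(c,k+1)$. In the limit case,
$$P(p-2^{-k-1},k+1)\subseteq_NP(p-2^{-k-1},k+2)\subseteq_NP(p-2^{-k-2},k+2).$$

(ii) Assume $q<p$. The right halves are covered by (ii). For the left halves, $L(q,k)\subseteq_NP(q,k)\subseteq_NL(p,k)$. The last inclusion follows from $q\le c$ in the successor case. In the limit case it follows from $P(q,k)\subseteq_NP(q,k+1)\subseteq_NP(p-2^{-k-1},k+1)$.

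(iii) The successor case is an instance of (ii), which we have just proved for $N+1$. In the limit case put $p'=p-2^{-k-1}$, so that $L(p,k)=P(p',k+1)$. The left halves satisfy $L(p',k+1)\subseteq_NP(p',k+1)=L(p,k)$. The right halves satisfy
$$P(p',k+2)\subseteq_NP(p-2^{-k-2},k+2)=L(p,k+1)\subseteq_NP(p,k+1).\qquad∎$$

For $q\ge0$ put $q^-=\max(X\cap[0,q])$. If $q\in\mathbb D_k$, then $q^-\in X_k$ by Lemma 1(b).

**Lemma 5.**

(a) *If $0\le q\in\mathbb D_k$ and $q^-\le p\in X_k$, then $P(q,k)\subseteq P(p,k)$.*

(b) *If $q\in\mathbb D_k$ lies in a cell with left endpoint $w$, then $P(q,k)\subseteq P(w,k)$.*

(c) *Let $p'\le p$ be in $X_{k+1}$, and let $0\le t<2^{-k}$. If $p'-t\in G$, then $p-t\in G$.*

*Proof.* (a) Use induction on $k$. If $q\in X$, apply Lemma 4. Otherwise $q$ lies in a cell, and $Tq\le q^-\in X_{k-1}$. Patterns at negative points are empty, so Lemma 3 and the induction hypothesis give
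$$P(q,k)=P(Tq,k-1)\subseteq P(q^-,k-1).\tag{4}$$
Now apply Lemma 4(i) and (ii).

(b) For the first cell of a gap, $w=q^-$ and (a) applies. For later cells, $P(w,k)=P(q^-,k-1)$ by Lemma 3, and (4) applies.

(c) Assume $p'<p$, and put $h=2^{-k-1}$. Lemma 4 covers $t<h$. It remains to show that
$$P(p'-h,k+1)\subseteq P(p-h,k+1).$$
If $p-h\in X$, use (a). Otherwise, by Lemma 1, $p$ is the successor in $X$ of some $c\ge p'$ with $p-c\ge2h$. Then $c,p\in\mathbb D_k$, and the right side is $L(p,k)=P(c,k)$.

If $p'\in\mathbb D_k$, the left side is $L(p',k)\subseteq P(c,k)$. If not, then $p'+h\in X_k$ by Lemma 1(c), and $p'+h\le c$. Therefore
$$P(p'-h,k+1)\subseteq P(p',k+1)=L(p'+h,k)\subseteq P(c,k).\qquad∎$$

**Lemma 6.** *Let $q\in X_k$, $0\le\tau<2^{-k}$ and $q-\tau\in G$. Let $\sigma<2^{-k}$ be a power of $2$, and write $\sigma+\tau=2^{-i}+\tau'$ with $0\le\tau'<2^{-i}$. Then $q-\tau'$ and $q-\tau'/2$ belong to $G$.*

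*Proof.* For all $\ell$ and all $x\in\mathbb D_\ell$ we have
$$L(x,\ell)\subseteq P(x,\ell+1),\qquad P(x-2^{-\ell-1},\ell+2)\subseteq L(x,\ell+1).$$
By (1), these are properties of the set $P(x,\ell)$ alone, so by (2) we may assume $x\in X$. The first inclusion follows from Lemma 4. The second is trivial for $x=0$, and is Lemma 4(ii) when $x$ is a limit of $X$. When $x$ is the successor of $c$, both of its sides equal $P(c,\ell+1)$.

These inclusions say that, anywhere in the binary expansion of an element of a pattern, we may replace $1$ by $0$, or $10$ by $01$, and stay in the pattern. (Thus patterns are hereditary and spreading, like Schreier families.)

Let the ones of $\tau$ be at positions $i_1<\dots<i_l$. Adding $\sigma$ creates one new $1$ and possibly erases some old ones. After the leading $1$ is removed, at most $l$ ones remain, and the $j$th is at a position at least $i_j$. So both $\tau'$ and $\tau'/2$ are obtained from $\tau$ by the permitted replacements. ∎

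## 4. Proof of Theorem A

Suppose $\mathcal F\ne G$, and let $z=\min(\mathcal F\setminus G)$. Then $z>1$, and **$\mathcal F$ and $G$ agree below $z$**.

We will write $z=a\sim y$ with $a$ minimal and then decrease $a$. The first lemma below moves the relevant configuration to a standard position. The second performs the exchange there.

**Lemma 7 (rescaling).** *Let $\beta\in\mathcal F\cap\mathbb D_k$ and $0<\sigma<2^{-k}$. Suppose that $r$ is the least element of $\mathbb D_k\cap(\beta,\infty)$ with $r-\sigma\in\mathcal F$, and that $r<z$. Then there are $0\le j\le k$ and an affine map $\phi$ of slope $2^j$ such that:*

(i) *$\phi(\mathbb D_k)=\mathbb D_{k-j}$, and for $x\in[\beta,r]$ we have $x\in\mathcal F\iff\phi(x)\in\mathcal F$;*

(ii) *$\phi(r)\in X$ and $\phi(r)\le r$, and either $\phi$ is the identity or $\phi(r)-\phi(\beta)\le\frac12$;*

(iii) *if $\beta$ is a limit and $(\beta,r)$ contains a limit, then $\phi(\beta)$ is a limit.*

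*Proof.* Use induction on $k$. If $r\in X$, take the identity. Otherwise $r$ lies in the $n$th cell $(w,w']$ of a gap $(c,c+m)$ of $X$. By Lemma 1(c), $r$ is a limit, so $c\ge1$ and $m\le\frac12$.

Lemma 5(b) gives $w-\sigma\in G$. By minimality of $r$, we have $w\le\beta$. Extend $T$ affinely to $[w,w']$. It preserves membership and non-membership in $\mathcal F$ on $(w,r]$, since $r<z$. If $\beta=w$, then $T\beta=c-2^{1-n}m$ is fusible by Lemma 2(a).

Hence $(T\beta,Tr,2\sigma,k-1)$ satisfies the hypotheses of the lemma, and $Tr-T\beta\le\frac12$. Let $\phi$ be $T$ followed by the map given by induction. Then (i) and (ii) hold.

For (iii), the interval $(T\beta,Tr)$ contains a limit, so it suffices to show that $T\beta$ is a limit. This is clear if $\beta>w$. If $\beta=w$, note that $c\ge Tr>1$ and apply Lemma 2(d). ∎

**Lemma 8 (exchange).** *Let $\beta<\lambda<r$ be elements of $\mathcal F\cap\mathbb D_k$ below $z$. Suppose that:*

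- *$r$ is a successor in $X$, and $r-\beta\le1$;*
- *$\lambda$ is the least limit above $\beta$;*
- *neither $\beta$ nor $(\beta+r)/2$ is a limit.*

*Then for all $b\in\mathcal F\cap[\beta,\lambda)$ and $a\in\mathcal F\cap(r-2^{-k},r)$ there are $a',b'\in\mathcal F$ with*
$$2a'+b'=2a+b,\qquad b<b'\le a.\tag{5}$$

*Proof.* Put $h=2^{-k}$, and let $(c,c+m)$ be the gap of $X$ ending at $r$. As $r>\lambda\ge1$, we have $c\ge1$. By Lemma 1(b), $c\in\mathbb D_k$ and $h\le m\le\frac12$.

Let $a$ lie in the $N$th cell of this gap. Since $r-h$ is one of the cell endpoints, $2^{1-N}m\le h$. Thus
$$a=(c_N+v)/2,\qquad v=Ta\in\mathcal F\cap(c-h,c].$$

If $\lambda<c$, then $b<\lambda\le c-h<v<a$. Take $a'=(c_N+b)/2$ and $b'=v$. Here $a'\in\mathcal F$ by Lemma 2(b), because $0<c_N-b<r+m-\beta\le\frac32$.

Now let $\lambda\ge c$. We claim that
$$b=(c_n+v')/2\quad\text{for some }0\le n\le N-2\text{ and }v'\in\mathcal F\cap[c-1,c].\tag{6}$$

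*Suppose $\lambda>c$.* All the cell endpoints $w_i$ are limits, by Lemma 2(a) and (c). The interval $[\beta,\lambda)$ contains no limit. So $[\beta,\lambda]$ lies in a single cell, say the $n$th. The points $w_{n-1}<\beta<\lambda$ all belong to $\mathbb D_k$, so
$$2^{-n}m\ge2h\ge2^{2-N}m.$$
Thus (6) holds with $v'=Tb$.

*Suppose $\lambda=c$.* Lemma 2(d) forces $c=1$. Hence $r=\frac32$ and $\beta\ge\frac12$. Since $(\beta+r)/2$ is not a limit, $\beta\ne\frac12$. So $\beta\ge\frac34$, $h\le\frac14$ and $N\ge2$. As $b$ has the form $1-2^{-i}$, (6) holds with $n=0$ and $v'=2b-1$.

Given (6), put
$$a'=(c_{n+1}+v)/2,\qquad b'=(c_{N-1}+v')/2.$$
Both are fusible by Lemma 2(b), since $c\le c_i<c+1$ for all $i$. The formula for $c_i$ gives
$$2c_{n+1}+c_{N-1}=c_n+2c_N,$$
which is the equation in (5). Finally, $b<b'\le w_{N-1}<a$. ∎

We now derive a contradiction. Write $z=a\sim y$, where $a,y\in\mathcal F$ and $a\le y<a+1$, **with $a$ as small as possible**. Both $a$ and $y$ are below $z$, so they lie in $G$.

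**Step 1: choosing a scale.** For each $k$, let $r_k$ and $q_k$ be $a$ and $y$ rounded up to $\mathbb D_k$. Put $p_k=(r_k+q_k+1)/2$. Then
$$p_k\in\mathbb D_{k+1}\cap[z,z+2^{-k}),\qquad p_{k+1}\ge p_k-2^{-k-1}.$$
The point $z$ lies in a gap $(c,c+m)$ of $X$, with $m=2^{-d}$ and $d\ge1$. So $p_{d-1}$ is $c+m$ or $c+2m$. In the first case choose $k=d-1$. In the second choose $k=d$, and observe that $p_d\in\{c+m,\ c+\frac32m\}$.

In both cases **$p=p_k$ is a successor in $X$**. Write $r=r_k$ and $q=q_k$, and
$$a=r-\sigma,\qquad y=q-\tau,\qquad z=p-\tfrac{\sigma+\tau}2,\qquad 0\le\sigma,\tau<2^{-k}.$$
We have $r\le q\le r+1$, and so $q\le p$. Also $r<z$. For $k\ge1$ this holds because $r<a+\frac12\le z$. For $k=0$ it holds because $r\le p-\frac12=c$.

By Lemmas 4 and 5(a),
$$2^k\tau\in P(q,k)\subseteq P(q^-,k)\subseteq P(p,k+1).\tag{7}$$
Thus $p-\tau/2\in G$, and therefore $\sigma>0$. By Lemma 1(c), $r$ is a limit. If $q=r+1$, then $p=r+1$ would be a limit of $X$. Hence
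$$1\le r\le q<r+1.$$

**Step 2: using the minimality of $z$.** Put $\beta=q^--1\in\mathcal F\cap\mathbb D_k$. Let $r'$ be the least element of $\mathbb D_k\cap(\beta,\infty)$ with $r'-\sigma\in\mathcal F$. Then
$$q^--1<r'\le r\le q<q^-+1.$$
Apply Lemma 7 to $\beta$ and $r'$, obtaining $\phi$. The midpoint of $\phi(\beta)$ and $\phi(r')$ is fusible by Lemma 2(b). Hence so is $(\beta+r')/2$, and
$$p'=(r'+q^-+1)/2\in X_{k+1},\qquad p'\le p.$$

The numbers $r'-\sigma$ and $q^--\tau$ are fusible, the second by (7). They differ by less than $1$, since $|r'-q^-|\le1-2^{-k}$. So their fusion $z'=p'-(\sigma+\tau)/2$ is fusible.

If $p'<p$, then $z'<z$, so $z'\in G$, and Lemma 5(c) gives $z\in G$. Therefore $p'=p$, which means
$$r'=r,\qquad q=q^-=\beta+1,\qquad p-1=(\beta+r)/2.$$
In particular, $r-\beta\le1$.

**Step 3: the interval $(\beta,r)$ contains a limit.** Suppose not, and put $\mu=s(\beta)-\beta$. By Lemma 1(a), $r=\beta+2\mu$ and $\sigma$ is a power of $2$. Moreover $p=q+\mu$, and $(q,q+\mu)$ is a gap of $X$.

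Write $\sigma+\tau=2^{-i}+\tau'$ as in Lemma 6. Then $2^{-i}\le2^{-k}\le2\mu$. If $2^{-i}=2\mu$, then $z=q-\tau'/2\in G$. Otherwise $2^{-i}=2^{1-n}\mu$ for some $n\ge1$. Then
$$z=q+\mu-2^{-n}\mu-\tau'/2$$
lies in the $n$th cell of $(q,q+\mu)$, and $Tz=q-\tau'\in G$. Both cases contradict $z\notin G$.

**Step 4: decreasing $a$.** Since $p$ is a successor in $X$, the point $(\beta+r)/2$ is not a limit. So its image
$$\tfrac12\bigl(\phi(\beta)+\phi(r)\bigr)=(\phi(r)-1)\sim\phi(\beta)$$
is not a limit. This is a valid fusion, as $0<\phi(r)-\phi(\beta)\le1$. By Lemma 2(c), $\phi(\beta)$ is not a limit and $\phi(r)$ is a successor in $X$. By Step 3 and Lemma 7(iii), $\beta$ is not a limit.

Step 3 also gives $r>1$, so $\beta>0$. Thus $\beta$ is a successor in $\mathcal F$. Let $m_0$ be the length of the gap preceding it. By Lemma 1, $2^{-k}\le m_0\le\frac12$, and the least limit above $\beta$ is $\lambda=\beta+m_0\in\mathbb D_k$. By Step 3, $\lambda<r$.

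We can write
$$y=(b+1+u)/2,\qquad b\in\mathcal F\cap[\beta,\lambda),\quad u\in\mathcal F\cap[q-1,q].$$
If $y=q$, take $b=\beta$ and $u=q$. Otherwise $y$ lies in a cell of the gap $(q-m_0,q)$ of $X$. Take $u=Ty$, and let $b+1$ be the point $c_n$ attached to that cell.

Apply Lemma 8 to the images under $\phi$ of $\beta,\lambda,r,b,a$, and transport the result back by Lemma 7(i). We obtain $a',b'\in\mathcal F$ satisfying (5).

Put $y'=(b'+1+u)/2$. This is fusible by Lemma 2(b), since $u\le q\le b'+1\le q+1\le u+2$. By (5), $a'+y'=a+y$ and
$$a>a'\ge\frac{a+b}2\ge\frac{a+y-1}2=z-1.$$
Since $z\notin X$, we have $a'>z-1$. Equivalently, $y'<a'+1$. So $z=a'\sim y'$ is a valid fusion with $a'<a\le y<y'$. This contradicts the choice of $a$.

Hence $\mathcal F=G$, and Theorem A is proved. ∎

## 5. Order types

From now on, patterns describe $\mathcal F$ itself. By Lemma 2(a), a state $(p,k)$ has $P(p,k)=\{0\}$ exactly when $p=0$.

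For $p\in X$, let $|p|$ be the order type of $X\cap[0,p)$. Thus $|x+1|=1+\operatorname{ord}(x)$ for $x\in\mathcal F$.

**Lemma 9.** *Suppose $x,\,x-2^{-k}\in\mathcal F\cap\mathbb D_k$, and $P(x,k)=P(p,\kappa)$ for a state $(p,\kappa)$. Then $\operatorname{ord}(x)=\operatorname{ord}(x-2^{-k})+\omega^{|p|}$.*

*Proof.* Use induction on $p$. If $p=0$, the two numbers are consecutive in $\mathcal F$. Otherwise $x$ is a limit, and the fusible points $x-2^{-k-i}$ cut $[x-2^{-k},x)$ into consecutive pieces, indexed by $i\ge0$.

By (1) and (3), the $i$th piece has pattern $P(\partial(p,\kappa+i))$. If $p_i$ is the first coordinate of this state, the piece has order type $\omega^{|p_i|}$. Either every $p_i$ is the predecessor of $p$, or the $p_i$ increase strictly to $p$. In both cases $\sum_i\omega^{|p_i|}=\omega^{|p|}$. ∎

*Proof of Theorem B.* We show that $1+\operatorname{ord}(p)=\omega^{|p|}$ by induction on $p\in X$. This is clear for $p=0$, and follows by continuity at limits of $X$. If $p$ is the successor of $c$, apply Lemma 9 to the interval $[c,p]$. It gives $1+\operatorname{ord}(p)=\omega^{|c|}+\omega^{|p|}=\omega^{|p|}$. ∎

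We use the standard fundamental sequences below $\varepsilon_0$. They act on the last term of the Cantor normal form, by $[\omega^{\alpha+1}]_j=\omega^\alpha j$, and by $[\omega^\alpha]_j=\omega^{[\alpha]_j}$ for limit $\alpha$. Let $\operatorname{mc}(\alpha)$ be the largest coefficient in the hereditary Cantor normal form of $\alpha$, with $\operatorname{mc}(0)=0$.

**Lemma 10.** *Let $p\in X_k$.*

(a) $\operatorname{mc}(|p|)\le k+1$.

(b) *If $p$ is a limit of $X$ and $j\ge1$, then $|p-2^{-k-j}|\ge[\,|p|\,]_j$.*

*Proof.* Use induction on $p$. We may assume $p=x+1$ with $x\in\mathcal F$.

(a) For $0\le i\le k$, let $x_i$ be $x$ rounded down to $\mathbb D_i$. Each $x_i$ is fusible by Lemma 1(c) and (d), and $x_i-x_{i-1}\in\{0,2^{-i}\}$. The integer $x_0$ lies in $X$, so $1+\operatorname{ord}(x_0)=\omega^{|x_0|}$. By (2) and Lemma 9, $|p|$ is therefore a sum of at most $k+1$ terms $\omega^{|p'|}$ with $p'\in X_k$ and $p'\le x$. Apply the induction hypothesis to the exponents.

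(b) By (2), $P(x,k)=P(p',\kappa)$ for a state with $0<p'\le x$. Put $\gamma=|p-2^{-k}|$, and let $p'_i$ be the first coordinate of $\partial(p',\kappa+i)$. By Lemma 9,
$$|p|=\gamma+\omega^{|p'|},\qquad |p-2^{-k-j}|=\gamma+\sum_{i<j}\omega^{|p'_i|}.$$
If $p'$ is a successor in $X$, the sum equals $[\omega^{|p'|}]_j$. Otherwise its last term is at least $[\omega^{|p'|}]_j$, by induction. Finally, $[\,|p|\,]_j\le\gamma+[\omega^{|p'|}]_j$. ∎

## 6. The size of the gaps

The fast-growing and Hardy hierarchies are defined for $j\ge1$ by
$$F_0(j)=j+1,\qquad F_{\alpha+1}(j)=F_\alpha^{\,j}(j),\qquad F_\alpha(j)=F_{[\alpha]_j}(j)\quad(\alpha\text{ a limit}),$$
$$H_0(j)=j,\qquad H_{\alpha+1}(j)=H_\alpha(j+1),\qquad H_\alpha(j)=H_{[\alpha]_j}(j)\quad(\alpha\text{ a limit}).$$
We use three standard facts [ENX, §3]. Each $F_\alpha$ is increasing. We have $H_{\omega^\alpha}=F_\alpha$. Finally, if $\alpha,\beta$ are limit ordinals with $[\alpha]_j<\beta<\alpha$, then $[\beta]_1\ge[\alpha]_j$ (the Bachmann property). By induction on $\beta$, the last fact gives
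$$[\alpha]_j\le\beta<\alpha\ \Longrightarrow\ F_\beta(j)\ge F_{[\alpha]_j}(j)=F_\alpha(j).\tag{8}$$

Put $\Delta(n)=-\log_2(s(n)-n)$. By (3), $P(n+2^{-i},i)=P(\partial^i(n+1,0))$ as long as the right side is defined. Hence **$\Delta(n)$ is the number of applications of $\partial$ that take $(n+1,0)$ to a state with first coordinate $0$.**

For integers $n'\ge n$, Lemma 4 gives $1-2^{-\Delta(n)}\in P(n+1,0)\subseteq P(n'+1,0)$. Replacing binary ones by zeros, as in the proof of Lemma 6, we obtain
$$\mathbb D_{\Delta(n)}\cap[n,\infty)\subseteq\mathcal F.\tag{9}$$
So $g(n)=2^{-\Delta(n)}=s(n)-n$.

### The upper bound

We need the usual bound on controlled descending sequences, in the style of Ketonen and Solovay [KS].

**Lemma 11.** *Suppose $j\ge1$, $\varepsilon_0>\alpha>\beta_0>\dots>\beta_{l-1}$, and $\operatorname{mc}(\beta_i)<j+i$ for all $i$. Then $j+l\le H_\alpha(j)$.*

*Proof.* Use induction on $\alpha$, assuming $l>0$. If $\alpha=\alpha'+1$, delete $\beta_0$ and apply the induction hypothesis to $\alpha'$ and $j+1$. If $\alpha$ is a limit, comparison of Cantor normal forms shows that $\operatorname{mc}(\beta_0)<j$ implies $\beta_0<[\alpha]_j$. Apply the induction hypothesis to $[\alpha]_j$. ∎

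Let $n\ge2$, $\Delta=\Delta(n)$ and $(p_i,k_i)=\partial^i(n+1,0)$. Then $k_i\le i$ and
$$\omega_n=|p_0|>|p_1|>\dots>|p_\Delta|=0.$$
For $i<\Delta$ put $\beta_i=\omega^2+|p_{i+1}|<\omega_n$. By Lemma 10(a), $\operatorname{mc}(\beta_i)<4+i$.

Put $N=\Delta+4$. Extend the sequence by the following blocks, for $t=0,\dots,N-1$:
$$\omega(N-1-t)+u,\qquad u=2^tN-1,\dots,1,0.$$
Block $t$ begins at the index $i$ with $4+i=2^tN$, so the coefficient bound persists. The whole sequence has more than $2^\Delta$ terms. Lemma 11 gives
$$g(n)^{-1}=2^\Delta\le H_{\omega_n}(4)=F_{\omega_{n-1}}(4).$$
For $n\ge5$, this is at most $F_{\varepsilon_0}(n-1)$.

### The lower bound

For a state $S=(p,\kappa)$, define $f_S:\mathbb N\to\mathbb N$ by recursion on $p$. If $p=0$, put $f_S(j)=j+1$. Otherwise put $S_i=\partial(p,\kappa+i)$ and
$$f_S(j)=1+f_{S_0}\circ f_{S_1}\circ\dots\circ f_{S_j}(0).$$
By induction, $f_S$ is increasing and $f_S(j)\ge j+1$. If $p>0$, then $f_S(j)\ge j+2$. Also, $f_S(0)=1+f_{\partial S}(0)$ for $p>0$, which gives $f_{(n,0)}(0)=1+\Delta(n-1)$ for $n\ge1$.

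**Lemma 12.** *Suppose $x,\,x-2^{-\ell}\in\mathcal F\cap\mathbb D_\ell$ and $P(x,\ell)=P(S)$. Then for $j\ge0$, the $\partial$-orbit of $(x+1,\ \ell+j)$ contains $(x+1-2^{-\ell},\ \ell-1+f_S(j))$.*

*Proof.* Use induction on the first coordinate $p$ of $S$. If $p=0$, one successor step suffices.

Otherwise $x$ is a limit. Put $x_i=x-2^{-\ell-i}$. The first step leads to $(x_{j+1}+1,\ \ell+j+1)$. Since $P(x_{i+1},\ell+i+1)=P(S_i)$, the induction hypothesis takes
$$(x_{i+1}+1,\ \ell+i+1+t)\quad\text{to}\quad(x_i+1,\ \ell+i+f_{S_i}(t))$$
for any $t\ge0$. Apply this for $i=j,j-1,\dots,0$. ∎

**Lemma 13.** *If $S=(p,\kappa)$ and $|p|=1+\alpha$, then $f_S(2j)\ge2F_\alpha(j)$ for all $j\ge1$.*

*Proof.* Use induction on $\alpha$. For $\alpha=0$ we have $f_S(2j)\ge2j+2$. For $\alpha>0$, each $f_{S_i}$ increases its argument by at least $2$.

Suppose $\alpha=\alpha'+1$. The innermost $j+1$ functions in the definition of $f_S(2j)$ produce a value at least $2j$. By induction, the other $j$ raise it to at least $2F_{\alpha'}^{\,j}(j)=2F_\alpha(j)$.

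Suppose $\alpha$ is a limit. The innermost $j$ functions produce a value at least $2j$, so $f_S(2j)\ge f_{S_j}(2j)$. Write $|p-2^{-\kappa-j-1}|=1+\beta$. Lemma 10(b) gives $1+\beta\ge[\alpha]_{j+1}$, and hence $[\alpha]_j\le\beta<\alpha$. By induction and (8), $f_{S_j}(2j)\ge2F_\beta(j)\ge2F_\alpha(j)$. ∎

Let $n\ge2$. By two applications of Lemma 12, the orbit of $(n+1,0)$ passes through $(n,\Delta(n-1))$ and then through
$$\bigl(n-1,\ f_{(n-1,0)}(\Delta(n-1))-1\bigr).$$
Each step increases the second coordinate by at most $1$, and at least one more step follows. Hence
$$\Delta(n)\ge f_{(n-1,0)}(\Delta(n-1)).$$
Since $\Delta(0)=1$ and $\Delta(1)=3$, this first gives $\Delta(n)\ge2n+1$ for all $n$. For $n\ge3$ we have $|n-1|=\omega_{n-2}=1+\omega_{n-2}$. Lemma 13 now gives
$$\Delta(n)\ge F_{\omega_{n-2}}(n-2)=F_{\varepsilon_0}(n-2).$$
This completes the proof of Theorem C. ∎

## 7. Deciding fusibility in polynomial time

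For dyadic $u$, let $e(u)$ be the least $k\ge0$ with $u\in\mathbb D_k$. The *parent* of a non-integer $u$ is $u+2^{-e(u)}$. The iterated parents of $u$ are its upward roundings to the grids $\mathbb D_i$ with $i<e(u)$. By Lemma 1(c) and (d), **a non-integer dyadic number is fusible if and only if its parent is a limit.**

A *label* of $u\in\mathcal F$ is a state $(p,\kappa)$ with $p\le u$, $\kappa\le e(u)$ and $P(u,e(u))=P(p,\kappa)$. Then $u$ is a limit exactly when $p>0$. An integer $u$ has the label $(u,0)$. Suppose the parent $v$ of $u$ has a label $(p,\kappa)$ with $p>0$. By (1) and (3), $u$ then has the label
$$(p',\kappa')=\partial\bigl(p,\ \kappa+e(u)-1-e(v)\bigr).\tag{10}$$

Given a rational $x$, reject it if it is negative or not dyadic. Put $k=e(x)$, which is at most the input length. If $x\ge k$, accept. This is correct by (9), since $\Delta(k)\ge k$.

Otherwise we maintain a table of labelled elements of $\mathcal F\cap\mathbb D_k\cap[0,k]$. Initially it holds the integers $0,\dots,k$. Between top-level insertions, it has two closure properties:

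- it contains the parent of each non-integer entry;
- it contains $p-1$ whenever an entry has a label $(p,\kappa)$ with $p>0$.

To *insert* a new number $u$ whose parent $v$ is in the table, read the label $(p,\kappa)$ of $v$. If $p=0$, report that $u\notin\mathcal F$. Otherwise compute (10) and store $u$ with this label. The computation is possible because the entry for $p-1$ tells us whether $p$ is a limit of $X$. If it is not, the predecessor of $p$ is $p-2^{-e(p)}$.

If $p'>0$ and $p'-1$ is missing from the table, insert $p'-1$ recursively. This number is fusible, and its parent was in the table before the current top-level insertion began. Indeed, if $p$ is a limit of $X$, that parent is $p-1$. If $p$ is a successor, it is the upward rounding of $p-1$ to $\mathbb D_{e(p')}$, which is an iterated parent of $p-1$.

Each insertion makes at most one recursive call, on a number $p'-1\le u-1$. So after $O(k)$ calls both closure properties are restored.

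Insert the upward roundings of $x$ to $\mathbb D_1,\dots,\mathbb D_k$ in this order, skipping those already present. Then $x$ is fusible if and only if no insertion fails. In total there are $O(k^2)$ table operations and arithmetic operations on numbers of $O(k)$ bits. This proves Theorem D. ∎

## 8. Membership for general linear rules

Let $\ell(y_1,\dots,y_n)=b+\sum a_iy_i$ with all $a_i\ge0$, and let $E_0\subset\mathbb R$ be finite and nonempty. Let $E$ be the least superset of $E_0$ that contains $\ell(\vec y)$ whenever $\vec y\in E^n$ and $\ell(\vec y)>\max_i y_i$. In [BNP] it is shown that membership in the closure $W=\overline E$ is decidable, and the same question for $E$ is left open. We use the model of computation of [BNP]. For rational data this is an ordinary Turing machine.

**Proposition 14.** *Membership in $E$ is decidable.*

*Proof.* Call a nonempty closed well-ordered set $A\subset\mathbb R$ *effective* if we can compute $\min A$ and the functions
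$$\lfloor x\rfloor_A=\max(A\cap(-\infty,x]),\qquad s_A(x)=\min(A\cap(x,\infty)).$$
These take the values $-\infty$ and $+\infty$, respectively, when the sets are empty. The procedures WeakPred and Succ of [BNP, §9] show that $W$ is effective.

Let $A,B$ be effective, and fix $x$. Start with $u=\min B$, and repeat the following. Put $a=\lfloor x-u\rfloor_A$, and stop if $a=-\infty$. Otherwise record $(a,\lfloor x-a\rfloor_B)$ and replace $u$ by $s_B(x-a)$, stopping if this is $+\infty$.

The values of $a$ strictly decrease, so the process terminates. It lists the intervals of $B$ on which $y\mapsto\lfloor x-y\rfloor_A$ is constant. Hence the recorded pairs include every pair in $A\times B$ with sum $x$, and their largest sum is $\lfloor x\rfloor_{A+B}$. Also, $s_{A+B}(x)$ is the least value of $s_A(x-u)+u$ over the finite values of $u$ visited. So the closed well-ordered set $A+B$ is effective.

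Let $I=\{i:a_i>0\}$. By induction on $|I|$, we can list the finitely many solutions $(y_i)_{i\in I}\in W^I$ of $\ell(\vec y)=x$. A number $x\notin E_0$ belongs to $E$ exactly when $x>\min E_0$ and some listed solution has all its coordinates in $E\cap(-\infty,x)$. Test these coordinates recursively. The recursion is finitely branching and descends in the well-ordered set $W$, so it terminates. ∎
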